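\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ray}{\int_0^{\infty\ee^{\ii\pi/4}}}

\title{The Benjamin-Ono Equation in the Long-Time Limit:\\
Universality under a Sharp Decay Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Benjamin-Ono equation as $t\to+\infty$ with $x=o(t)$, for all real initial data $u_0\in L^1\cap L^2$ satisfying $\int_{|x|>r}|u_0|\,\dd x=o(1/\ln r)$. The universal profile found by Gassot, G\'erard, and Miller for rational data and $x=O(t^{1/2})$ appears if and only if the reflection coefficient is generic. The result is false with $O(1/\ln r)$ in place of $o(1/\ln r)$, even for smooth generic data. We also prove an asymptotic formula that is uniform on the whole line, which rules out a collisionless shock region. For data with algebraic decay, we sum all logarithmic corrections into an explicit exact solution of the equation.
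\end{abstract}

\section{Introduction}
For the Korteweg-de Vries equation with rapidly decaying data, the radiation and the solitons are separated at large times by a region governed by the Painlev\'e-II equation. For generic data a further collisionless shock region is needed to connect it with the radiation \cite{AS,DVZ}. This paper concerns the corresponding part of the $(x,t)$-plane for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu+\partial_x(u^2)=\partial_x|D|u,\qquad u(0,\cdot)=u_0,\qquad D:=-\ii\partial_x,
\end{equation}
which is globally well posed for real $u_0\in L^2(\R)$ \cite{IK}.

G\'erard's explicit formula \cite{G} led to a proof of soliton resolution for \eqref{BO} by Gassot, G\'erard, and Miller \cite{GGM1}. That result was extended by Pan and Tian \cite{PT} and, in a modified form valid for all $L^2$ data, by Frank and Read \cite{FR}. These are statements in Sobolev norms, and they do not give the size or the shape of the solution in the region $x=o(t)$. For rational data, pointwise long-time asymptotics are obtained in \cite{BGGM,GGM3}.

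The behavior for $x=o(t)$ depends on the Lax operator $\mathcal L_{u_0}f:=Df-\Pi(u_0f)$ near the bottom of its essential spectrum $[0,\infty)$. Here $\Pi$ is the orthogonal projection onto the Hardy space $L^2_+(\R)$, on which $\mathcal L_{u_0}$ is self-adjoint and bounded below. Put
\[
G_\kappa(y):=\frac1{2\pi}\int_0^\infty\frac{\ee^{\ii y\eta}}{\eta-\kappa}\,\dd\eta .
\]
For $u_0\in L^1\cap L^2$ and $\lambda>0$, the equation $m=1+G_{\lambda\pm\ii0}*(u_0m)$ has a unique bounded solution $m(\cdot,\lambda\pm\ii0)$ (see Lemma~\ref{vanish}). The reflection coefficient $\beta$ of \cite{FA,Wu17} and its companion $\alpha$ are
\[
\beta(\lambda):=\ii\int_\R\ee^{-\ii\lambda y}u_0(y)m(y,\lambda+\ii0)\,\dd y,\qquad
\alpha(\lambda):=\int_\R\ee^{-\ii\lambda y}u_0(y)m(y,\lambda-\ii0)\,\dd y .
\]
We call $u_0$ \emph{generic} if $\beta(\lambda)\ln\lambda\to2\pi\ii$ as $\lambda\downarrow0$, and \emph{nongeneric} if $\beta(\lambda)\ln\lambda\to0$. This alternative was studied in \cite{KM}, and Wu \cite{Wu17} proved that it is exhaustive in weighted $L^2$ spaces.

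The closest earlier result is the main theorem of \cite{GGM2}. It assumes that $u_0\in L^1\cap L^2$ is rational with simple poles, and that a certain sum of determinants $\Delta$ is nonzero, which implies genericity. The conclusion is that
\begin{equation}\label{old}
\lim_{t\to+\infty}t^{1/2}\ln(t)\,u(t,2t^{1/2}\xi)=U(\xi)\quad\text{locally uniformly in $\xi\in\R$},
\end{equation}
where
\begin{equation}\label{F}
U:=2\re F,\qquad F(\xi):=-2\ee^{-\ii\xi^2}\int_\xi^{+\infty}\ee^{\ii w^2}\dd w=-2\ray\ee^{\ii(\sigma^2+2\xi\sigma)}\dd\sigma .
\end{equation}
The authors of \cite{GGM2} ask whether \eqref{old} holds for every generic $u_0$ with $u_0,xu_0\in L^2$. They also predict, by formal matching, that BO has no collisionless shock region. We settle both points.

\subsection{Results}
Write $\jp{y}:=(1+y^2)^{1/2}$, and for $t>0$ and $x\in\R$ set
\begin{equation}\label{R}
\xi:=\frac{x}{2t^{1/2}},\qquad R=R(t,x):=\frac{t^{1/2}}{\jp{\xi}}=\Big(\frac1t+\frac{x^2}{4t^2}\Big)^{-1/2}.
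\end{equation}
Thus $R\to\infty$ means exactly that $t\to+\infty$ and $x/t\to0$. Our hypothesis is
\begin{equation}\label{H}
u_0\in L^1(\R)\cap L^2(\R)\ \text{is real valued},\qquad \lim_{r\to\infty}\ \ln(r)\int_{|y|>r}|u_0(y)|\,\dd y=0 .
\end{equation}
For real $u_0\in L^2$ it holds if $\int|u_0(y)|\ln(2+|y|)\,\dd y<\infty$, and in particular if $\jp{x}^su_0\in L^2$ for some $s>\frac12$. The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H}. Then $u_0$ is either generic or nongeneric. Put $\Theta:=1$ in the first case and $\Theta:=0$ in the second. Then
\begin{equation}\label{new}
t^{1/2}\ln\Big(\frac{t}{1+\xi^2}\Big)\,u(t,x)-\Theta\,U(\xi)\longrightarrow0\qquad\text{as $t\to+\infty$ and $x/t\to0$}.
\end{equation}
In particular, \eqref{old} holds if and only if $u_0$ is generic.
\end{theorem}

One might hope that \eqref{old} holds for all generic data in $L^1\cap L^2$. It does not, and the decay rate in \eqref{H} cannot be relaxed.

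\begin{theorem}\label{sharp}
There is a real generic datum $u_0\in L^1(\R)\cap H^\infty(\R)$ with
\[
\int_{|y|>r}|u_0(y)|\,\dd y=O\Big(\frac1{\ln r}\Big),\qquad \jp{x}^{1/2}u_0\in L^2(\R),
\]
for which $t^{1/2}\ln(t)u(t,0)$ does not converge to $U(0)$. Given a nondecreasing weight $\omega\ge0$ with $\omega(r)=o(\ln r)$, one can also arrange that $\int\omega(|y|)|u_0(y)|\,\dd y<\infty$.
\end{theorem}

Next we connect \eqref{new} with the dispersive and soliton regions. We use $\widehat f(\eta):=\int\ee^{-\ii\eta y}f(y)\,\dd y$, and we let $X^*$ be the operator on $L^2_+$ that acts as $\ii\,\dd/\dd\eta$ on $\widehat f|_{(0,\infty)}$.

\begin{theorem}\label{global}
Assume \eqref{H}. Then $\mathcal L_{u_0}$ has finitely many negative eigenvalues $\lambda_j$, all simple. Let $\varphi_j$ be normalized eigenfunctions and $\zeta_j:=-\jp{X^*\varphi_j,\varphi_j}$, so that $\im\zeta_j=1/(2|\lambda_j|)$. As $t\to+\infty$, uniformly in $x\in\R$,
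\begin{equation}\label{uniform}
u(t,x)=\sum_j\frac{2\im\zeta_j}{|x+2\lambda_jt+\zeta_j|^2}-\frac{\re\big(F(\xi)\alpha(1/R)\big)}{2\pi t^{1/2}}+o\Big(\frac1{t^{1/2}\ln(2+R)}\Big).
\end{equation}
\end{theorem}

A single expression therefore covers the dispersive region, the self-similar region, and everything between them.

For faster decay we can identify all corrections in powers of $1/\ln t$. Let $\Phi$ be the primitive of $-\ii F$ with $\Phi(\xi)+\ln\xi\to0$ as $\xi\to+\infty$. For $\ell>0$ define
\begin{equation}\label{ul}
u_\ell(t,x):=\frac2{t^{1/2}}\re\frac{F(\xi)}{\ln(t/\ell^2)+2\Phi(\xi)} .
\end{equation}

\begin{theorem}\label{orders}
Let $u_0\in L^2$ be real with $\jp{x}^su_0\in L^1$, and let $0<s'<s\le1$. If $u_0$ is generic, there is $\ell>0$ such that, as $\lambda\downarrow0$ and as $R\to\infty$ respectively,
\[
\beta(\lambda)=\frac{2\pi\ii}{\ln(\ell\lambda)-\ii\pi}+O(\lambda^{s'}),\qquad u(t,x)=u_\ell(t,x)+O(t^{-1/2}R^{-s'}).
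\]
If $u_0$ is nongeneric, then $\beta(\lambda)=O(\lambda^{s'})$ and $u(t,x)=O(t^{-1/2}R^{-s'})$.
\end{theorem}

For example, the datum $-2/(1+x^2)$ has $\beta(\lambda)=2\pi\ii\ee^\lambda/(\mathrm{Ei}(2\lambda)-\ii\pi)$ \cite{BGGM,GGM2}. It is generic, with $\ell=2\ee^\gamma$, where $\gamma$ is Euler's constant.

\subsection{Properties of $F(\xi)$ and $\Phi(\xi)$}
As shown in \cite{GGM2}, $F$ is entire and bounded in the closed upper half-plane, $F'=2-2\ii\xi F$, and
\begin{equation}\label{Fas}
F(\xi)=\frac1{\ii\xi}+2\sqrt\pi\,\ee^{-3\pi\ii/4}\ee^{-\ii\xi^2}\mathbf 1_{\xi<0}+O(|\xi|^{-3}),\qquad\xi\to\pm\infty .
\end{equation}
Integration gives $\Phi(\xi)=-\ln\jp{\xi}+O(1)$ on $\R$. Following \cite{GGM2}, we set $|D|(f+\bar f):=-\ii(f'-\bar f')$ when $f$ is smooth on $\R$ and has a bounded analytic extension to the upper half-plane $\C_+$.

The profile $U$ solves only a linearized equation \cite{GGM2}. The resummed expression solves the nonlinear one.

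\begin{proposition}
The function $u_\ell$ is a smooth solution of the BO equation for $t>0$.
\end{proposition}
\begin{proof}
On $\R$ we have $\im\Phi=-|F|^2/4$, since both sides have derivative $-\re F$ and vanish at $+\infty$. By Phragm\'en-Lindel\"of, $\Phi(\xi)+\log(\xi+\ii)$ is bounded in $\overline{\C_+}$. Hence $\im\Phi$ is bounded, and it is negative in $\C_+$. It is also negative on $\R$, because at a real zero we would have $\Phi'=-\ii F=0$, contrary to Hopf's lemma.

Put $\tau:=\frac12\ln(t/\ell^2)+\Phi(\xi)$. Then $u_\ell=2\re(\ii\tau_x/\tau)$, and $\tau_x/\tau$ is bounded and analytic for $x\in\C_+$. The differential equation for $F$ gives $\ii\tau_t-\tau_{xx}=\ii/t$. The usual bilinear computation \cite{Mat} now yields
\[
\partial_tu_\ell+\partial_x(u_\ell^2-|D|u_\ell)=2\partial_x\Big[\re\frac{\ii\tau_t-\tau_{xx}}{\tau}+\frac{|\tau_x|^2}{|\tau|^2}\Big]=2\partial_x\frac{\im\Phi+|F|^2/4}{t|\tau|^2}=0 .\qedhere
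\]
\end{proof}

Since $u_\ell(t,x)=\ell^{-1}u_1(t/\ell^2,x/\ell)$, Theorem~\ref{orders} says that one solution, up to scaling, describes all of these generic data to every logarithmic order.

\subsection{Further remarks}
We start from the explicit formula of \cite{G} and separate the free operator from the potential, as in \cite{GGM1}. This leads to a Fredholm equation whose kernel we compute exactly. The kernel has the same logarithmic rank-one part as $G_\kappa$ for $|\kappa|=1/R$.

The use of this rank-one structure for $G_\kappa$, and of vanishing lemmas, is due to Wu \cite{Wu16,Wu17}. Under \eqref{H} we do not construct a zero-energy Jost solution. Instead we compare the scales $R$ and $R^2$, and obtain a one-dimensional recursion whose only fixed points are $0$ and $1$. In the variable $\ln|x|$, condition \eqref{H} is the analogue of a classical condition for second-order ordinary differential equations \cite{Hille,Maric}. The example in Theorem~\ref{sharp} uses the focusing of chirped waves familiar from dispersive blow-up \cite{BS}.

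When $\xi\to+\infty$, or when $u_0$ is nongeneric, \eqref{new} is only an upper bound, and we do not identify a leading term. Theorem~\ref{sharp} concerns pointwise convergence. We do not know whether \eqref{old} holds in the sense of distributions for all generic data in $L^1\cap L^2$.

\subsection{Outline of the paper}
Section~\ref{s:formula} derives the integral equation. Theorems~\ref{main}--\ref{orders} are proved in Sections~\ref{s:main}--\ref{s:orders}, in that order. The Appendix contains the estimates of a contour integral. Throughout, $q:=u_0$, $\jp{f,g}:=\int f\bar g$, and $\ln_+:=\max(\ln,0)$. We identify a kernel with its integral operator, and $Kq$ denotes the operator $g\mapsto K(qg)$.

\section{Solution formula for integrable initial data}\label{s:formula}
\subsection{The kernels}
For $a\in\C$ and $b\in\overline{\C_+}\setminus\{0\}$ let
\[
k(a,b):=\ray\frac{\ee^{\ii(\sigma^2+2a\sigma)}}{\sigma+b}\,\dd\sigma .
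\]
For $t>0$, $\im z\ge0$ and real $y\neq y'$ define
\begin{equation}\label{K}
K_{t,z}(y,y'):=\frac1{2\pi}k\Big(\frac{z-y'}{2t^{1/2}},\frac{y-y'}{2t^{1/2}}\Big)
=\frac1{2\pi}\ray\frac{\exp\big(\ii\frac{\sigma^2}{4t}+\ii\frac{z-y'}{2t}\sigma\big)}{\sigma+y-y'}\,\dd\sigma .
\end{equation}

\begin{lemma}\label{k}
Let $a,b\in\R$, $b\ne0$, and $0<\theta<1$. Then
\begin{gather}
|k(a,b)|\lesssim\ln\big(1+(\jp{a}|b|)^{-1}\big)\qquad(a\ge0),\label{k1}\\
k(a,b)=k(-a,-b)-2\pi\ii\,\ee^{\ii(b^2-2ab)}\mathbf 1_{a<b<0}+O(\jp{a-b}^{-1})\qquad(a<0),\label{k2}\\
\partial_ak=-\ii F(a)-2\ii bk,\qquad\partial_bk=-b^{-1}+\ii F(a)-2\ii(a-b)k,\label{k3}\\
k(a,b)=\Phi(a)-\gamma-\log(-2\ii b)+O_\theta\big((\jp{a}|b|)^\theta\big)\qquad(\jp{a}|b|\lesssim1).\label{k4}
\end{gather}
Moreover $|k(a,b)|\lesssim1+\ln_+(1/|b|)$ for complex $a$ with $\im a\ge0$ bounded.
\end{lemma}

The proof is in the Appendix. For the stationary kernels, rotating the contour gives, for $\lambda>0$,
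\begin{equation}\label{Gk}
G_{-\lambda}(y)=\Gamma(-\lambda y),\quad G_{\lambda\pm\ii0}(y)=\Gamma(\lambda y)\pm\ii\ee^{\ii\lambda y}\mathbf 1_{\pm y>0},\quad\Gamma(y):=\frac1{2\pi}\int_0^\infty\frac{\ee^{-s}\,\dd s}{s+\ii y}.
\end{equation}
The kernel $\Gamma(y-y')$ is Hermitian and $|\Gamma(y)|\lesssim\ln(1+1/|y|)$. For $|y|\lesssim1$ we have $2\pi\Gamma(y)=-\gamma-\log(\ii y)+O_\theta(|y|^\theta)$. Also $G_\kappa'(y)=\ii\kappa G_\kappa(y)-1/(2\pi y)$ for $y\neq0$.

To each kernel we attach a \emph{scale} $R$ and a number $\tau=\ln R+O(1)$:
\[
\begin{array}{c|ccc}
K& K_{t,x}\ (x\in\R)&G_{-\lambda}(y-y')&G_{\lambda\pm\ii0}(y-y')\\ \hline
R& R(t,x)&1/\lambda&1/\lambda\\
\tau&\frac12\ln t+\Phi(\xi)&-\ln\lambda&-\ln\lambda\pm\ii\pi
\end{array}
\]
The adjoint $K^*$ is given the data $R,\bar\tau$. These kernels and their adjoints are called \emph{admissible} when $R\ge2$. Put
\[
G(y):=-\frac{\gamma+\log(-\ii y)}{2\pi},\qquad W(y,y'):=1+\ln\frac{\jp{y}+\jp{y'}}{|y-y'|}\ge1 .
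\]

\begin{lemma}
Admissible kernels satisfy the following, with absolute constants (depending on $\theta\in(0,1)$ in \eqref{K2}):
\begin{align}
2\pi K(y,y')&=\ln_+\frac{R}{\jp{y}+\jp{y'}}+O(W(y,y')),\label{K1}\\
2\pi K(y,y')&=\tau+2\pi G(y-y')+O\Big(\Big(\frac{|y|+|y'|}R\Big)^\theta\Big)&&(|y|,|y'|\le R),\label{K2}\\
|\partial_{y'}K(y,y')|&\lesssim1/\min(|y-y'|,R)&&(|y'|\le R).\label{K3}
\end{align}
Estimate \eqref{K1} also holds when $R<2$.
\end{lemma}
\begin{proof}
For $G_\kappa$ this follows from the facts listed after \eqref{Gk}. For $K=K_{t,x}$, let $a,b$ be the arguments of $k$ in \eqref{K}. Lemma~\ref{k} gives $k(a,b)=\ln_+(\jp{a}|b|)^{-1}+O(1)$. The quantity $t^{1/2}/\jp{a}$ is comparable to $R$ if $|y'|\le t^{1/2}$, and otherwise both are less than $|y'|$. This proves \eqref{K1}. Estimate \eqref{K2} follows from \eqref{k4}, because $|\Phi(a)-\Phi(\xi)|\lesssim|y'|t^{-1/2}\le|y'|/R$. By \eqref{k3},
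\[
\partial_{y'}K=\frac1{2\pi(y-y')}+\ii\frac{x-y'}{2t}K,\qquad
\partial_{y}K=\frac{-1}{2\pi(y-y')}+\frac{\ii F(a)}{4\pi t^{1/2}}-\ii\frac{x-y}{2t}K .
\]
We have $|x|/(2t)\le1/R$ and $R^2\le t$. By \eqref{K1}, $|K|\lesssim1+\ln_+(R/|y-y'|)$ if $\min(|y|,|y'|)\le R$. This gives \eqref{K3} for $K$ and for $K^*$. The other two estimates are invariant under taking adjoints.
\end{proof}

\subsection{The integral equation}
Let $q\in L^1\cap L^2$ be real, and let $\HH:=L^2(|q|\,\dd y)$. Each kernel above satisfies
\begin{equation}\label{crude}
|K(y,y')|\le C_K\big(1+\ln_+(1/|y-y'|)\big).
\end{equation}
Hence $Kq$ is Hilbert-Schmidt on $\HH$ and maps $\HH$ into $L^\infty$. A solution $g\in\HH$ of $g=c+K(qg)$, with $c\in\C$, is always extended to a bounded function on $\R$ by this equation.

\begin{proposition}\label{formula}
Let $t>0$ and $x\in\R$, and suppose that $I-K_{t,x}q$ is invertible on $\HH$. Then $\Pi u(t,\cdot)$ is continuous near $x$, and
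\begin{equation}\label{Piu}
\Pi u(t,x)=-\frac1{4\pi t^{1/2}}\int_\R F\Big(\frac{x-y}{2t^{1/2}}\Big)q(y)g(y)\,\dd y,\qquad g:=(I-K_{t,x}q)^{-1}1 .
\end{equation}
\end{proposition}
\begin{proof}
First let $q\in C_c^\infty$ and $z\in\C_+$. The explicit formula of \cite{G} states that $\Pi u(t,z)=\widehat f(0^+)/(2\pi\ii)$, where $f=(X^*-2t\mathcal L_q-z)^{-1}\Pi q\in L^2_+$. With $g:=1-2tf$ and $p:=qg$, the equation for $f$ reads $\ii\widehat f\,'-(2t\eta+z)\widehat f=\widehat p$ on $(0,\infty)$. Its only square-integrable solution is
\[
\widehat f(\eta)=\ii\int_0^\infty\ee^{\ii(ts^2+2t\eta s+zs)}\,\widehat p(\eta+s)\,\dd s .
\]
Taking $\eta=0$ gives the integral in \eqref{Piu}, with $z$ in place of $x$. For $w\in\C_+$, Fourier inversion and Fubini's theorem give
\[
-2tf(w)=\frac1{2\pi}\int_\R p(y')\int_0^\infty\frac{\ee^{\ii(ts^2+(z-y')s)}}{s+(w-y')/(2t)}\,\dd s\,\dd y' .
\]
Rotate the inner contour to $\arg s=\pi/4$, where the denominator is $\gtrsim|s|+|w-y'|/(2t)$, and let $\im w\downarrow0$. We obtain $g=1+K_{t,z}(qg)$.

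For general $q$, write $q^{1/2}:=|q|^{1/2}\operatorname{sgn}q$. The operator $I-K_{t,z}q$ is invertible on $\HH$ exactly when $I-|q|^{1/2}K_{t,z}q^{1/2}$ is invertible on $L^2(\R)$, and then
\[
qg=q^{1/2}\big(I-|q|^{1/2}K_{t,z}q^{1/2}\big)^{-1}|q|^{1/2}.
\]
The maps $q\mapsto|q|^{1/2}$ and $q\mapsto q^{1/2}$ are continuous from $L^1\cap L^2$ to $L^2\cap L^4$. By Lemma~\ref{k}, \eqref{crude} holds uniformly for $0\le\im z\le1$. So the operator $|q|^{1/2}K_{t,z}q^{1/2}$ is jointly continuous in $(z,q)$ in Hilbert-Schmidt norm. Approximate $q$ by test functions and use the continuity of the flow in $L^2$. This proves \eqref{Piu} at all $z\in\C_+$ near $x$, and the right-hand side is continuous up to the real axis.
\end{proof}

\subsection{A vanishing lemma}
The identity in the next lemma is Wu's \cite{Wu16}. Part (b) is proved in \cite{Wu17} for weighted data; see \cite{FR} for nonzero energies and $L^2$ data. We give a proof that includes $\lambda=0$ under our hypotheses.

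\begin{lemma}\label{vanish}
Let $q\in L^1\cap L^2$ be real.

{\rm(a)} If $\lambda\in\R$, $|\varphi|\lesssim\jp{y}^{-1}$ and $(D-\lambda)\varphi=\Pi(q\varphi)$, then
\[
2\pi\|\varphi\|_2^2=-\lambda|\widehat\varphi(0^+)|^2,\qquad\int q\varphi=-\lambda\widehat\varphi(0^+).
\]
In particular, $\varphi=0$ if $\lambda\ge0$.

{\rm(b)} For $\lambda>0$, $I-G_{\lambda\pm\ii0}q$ is invertible on $\HH$. The kernel of $I-G_{-\lambda}q$ is $\ker(\mathcal L_q+\lambda)$. It has dimension at most one, and its elements are $O(\jp{y}^{-1})$.
\end{lemma}
\begin{proof}
(a) Let $p:=q\varphi$. Then $\widehat p\in C^1\cap L^2$ and $(\eta-\lambda)\widehat\varphi=\mathbf 1_{\eta>0}\widehat p$. So $\widehat\varphi(0^+)$ exists; if $\lambda=0$, we use that $\widehat\varphi\in L^2$ forces $\widehat p(0)=0$. The Fourier transform of $p\bar\varphi=\varphi\bar p$ at $s>0$ gives
\[
s\int_0^\infty\widehat\varphi(\eta+s)\overline{\widehat\varphi(\eta)}\,\dd\eta=\int_{-s}^0\widehat\varphi(\eta+s)\overline{\widehat p(\eta)}\,\dd\eta .
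\]
Divide by $s$, let $s\downarrow0$, and use $\widehat p(0)=-\lambda\widehat\varphi(0^+)$.

(b) Let $\varphi=G_\kappa*p$ with $p=q\varphi$ and $\kappa\in\{-\lambda,\lambda\pm\ii0\}$. If $\kappa=\lambda\pm\ii0$, then $0=\im\jp{\varphi,p}=\pm\frac12|\widehat p(\lambda)|^2$ by \eqref{Gk}. Hence $\varphi=G_{\lambda+\ii0}*p=G_{\lambda-\ii0}*p$, and we use the first expression for $y<0$ and the second for $y>0$. In all cases \eqref{Gk} yields
\[
|\varphi(y)|\le C_\lambda\int\frac{\jp{y'}}{\jp{y}+\jp{y'}}\Big(1+\ln_+\frac1{|y-y'|}\Big)|q(y')\varphi(y')|\,\dd y' .
\]
Let $\omega_n:=\min(\jp{y},n)$, so that $\omega_n(y)\jp{y'}/(\jp{y}+\jp{y'})\le\omega_n(y')$. Splitting the integral at a large radius independent of $n$, we get $\|\omega_n\varphi\|_\infty\le C+\frac12\|\omega_n\varphi\|_\infty$. Thus $|\varphi|\lesssim\jp{y}^{-1}$. The assertions now follow from (a) and the Fredholm alternative. For the dimension, note that $\widehat\varphi(0^+)=0$ implies $\varphi=0$.
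\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}
We work in slightly greater generality, which is needed in Section~\ref{s:sharp}. Fix $0\le Q\in L^1\cap L^2$ with
\[
T(r):=\int_{|y|>r}Q,\qquad\epsilon:=\limsup_{r\to\infty}T(r)\ln r<\infty,
\]
and let $q$ be any real function with $|q|\le Q$. Under \eqref{H} we take $Q=|q|$, and then $\epsilon=0$. We write $L:=\ln R$.

\subsection{Weighted estimates}
For large $|y'|$ we have $W(y,y')\lesssim1$ unless $|y-y'|\le|y'|/2$. In that case $|y|\asymp|y'|$ and $W\lesssim\ln|y|+\ln_+(1/|y-y'|)$. Since $Q\in L^2$, it follows that
\begin{equation}\label{schur}
\sup_y\int WQ\,\dd y'<\infty,\qquad\limsup_{r\to\infty}\ \sup_y\int_{|y'|>r}WQ\,\dd y'\le C\epsilon,
\end{equation}
with an absolute constant $C$.

For admissible $K$, set $K^\circ(y):=K(y,0)$ if $|y|\ge1$ and $K^\circ(y):=\tau/(2\pi)$ if $|y|<1$. Put $\widetilde K(y,y'):=K(y,y')-K^\circ(y)$. By \eqref{K1} and \eqref{K3},
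\begin{align}
2\pi K^\circ(y)&=\ln_+(R/\jp{y})+O(1),\label{T0}\\
|\widetilde K(y,y')|&\lesssim W(y,y')+\min\big(L,\ln(1+\jp{y'}/\jp{y})\big),\label{T1}\\
|\widetilde K(y,y')|&\lesssim\frac{|y'|}{\min(|y|,R)}\qquad\text{if $|y|\ge1$ and $|y'|\le\tfrac12\min(|y|,R)$}.\label{T2}
\end{align}

\begin{lemma}\label{weight}
Let $0<\delta<1$, $R^\delta\le r\le R$, and $w(y):=1+r/\jp{y}$. Then, with an absolute constant,
\begin{equation}\label{w}
|\widetilde K(y,y')|\,w(y')\lesssim w(y)\big(W(y,y')+L\,\mathbf 1_{\jp{y'}>r}\big).
\end{equation}
Consequently, if $|p|\le MQw$ and $L|\int p|\le M$, then $|Kp|\le C(Q,\delta)Mw$.
\end{lemma}
\begin{proof}
In the region of \eqref{T2}, the left side of \eqref{w} is $\lesssim(|y'|+r)/\min(|y|,R)\lesssim w(y)$. Outside that region $w(y')\lesssim w(y)$, and we use \eqref{T1}. For $\jp{y'}\le r$, the logarithm there is handled by $w(y')\ln(1+\jp{y'}/\jp{y})\le2r/\jp{y}$. The last assertion follows from $Kp=K^\circ\int p+\widetilde Kp$ and \eqref{schur}.
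\end{proof}

\subsection{An a priori bound}
A \emph{solution pair} for $K$ is a pair $(c,g)\neq(0,0)$ with $c\in\C$ and $g=c+K(qg)$. One always exists, by the Fredholm alternative. For such a pair put
\[
A:=\int qg,\qquad N:=|c|+L|A| .
\]

\begin{proposition}\label{apriori}
There is an absolute constant $\epsilon_0>0$ with the following property. If $0<\delta<1$ and $\epsilon\le\epsilon_0\delta$, there are $C$ and $R_0$, depending only on $Q$ and $\delta$, such that every solution pair for an admissible kernel of scale $R\ge R_0$ satisfies
\[
|g(y)|\le CN\big(1+R^\delta/\jp{y}\big).
\]
\end{proposition}
\begin{proof}
Suppose not. Then there are potentials $|q_n|\le Q$, kernels $K_n$ of scales $R_n\to\infty$, and solution pairs with $\sup|g_n|/w_n=1$ and $N_n\to0$. Here $r_n:=R_n^\delta$ and $w_n:=1+r_n/\jp{y}$. Put $\varphi_n:=g_n/r_n$ and $p_n:=q_n\varphi_n$, so that
\[
|\varphi_n|\le r_n^{-1}+\jp{y}^{-1},\qquad\varphi_n=\widetilde K_np_n+o(1),\qquad\int p_n\to0 .
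\]
Along a subsequence, $q_n\rightharpoonup q$ and $p_n\rightharpoonup p$ weakly in $L^2$. Domination by $2Q$ gives $\int p=0$.

Fix $y$. By \eqref{K2}, the difference between $\widetilde K_n(y,y')$ and $G(y-y')-G(y)\mathbf 1_{|y|\ge1}$ tends to zero uniformly for bounded $y'$. By \eqref{T1}, $|\widetilde K_n(y,y')p_n(y')|\le CQ(y')$ for $|y'|\ge2|y|+2$. Hence $\varphi_n\to\varphi:=G*p$ pointwise. It follows that $|\varphi|\le\jp{y}^{-1}$ and $p=q\varphi$. Since $DG=\frac{\ii}{2\pi}(y+\ii0)^{-1}$ is the convolution kernel of $\Pi$, we have $D\varphi=\Pi(q\varphi)$. Lemma~\ref{vanish}(a) gives $\varphi=0$.

By \eqref{w} and \eqref{schur}, if $\epsilon_0$ is small enough we can fix $r_0$ so that, for large $n$,
\[
\int_{|y'|>r_0}|\widetilde K_n(y,y')|\,Q(y')w_n(y')\,\dd y'\le\tfrac12w_n(y)\qquad\text{for all $y$}.
\]
For $|y'|\le r_0$ and large $n$, \eqref{w} gives $|\widetilde K_n(y,y')|\le C(r_0)W(y,y')w_n(y)/r_n$. Also $W(y,\cdot)$ is bounded in $L^2(-r_0,r_0)$, uniformly in $y$. Therefore
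\[
1=\sup\frac{|g_n|}{w_n}\le CN_n+\frac12+C(r_0)\|Q\varphi_n\|_{L^2}.
\]
The right side tends to $\frac12$ by dominated convergence, a contradiction.
\end{proof}

\subsection{Comparing two scales}
Assume from now on that $\epsilon\le\epsilon_0/20$, and put
\[
w(y):=1+R^{1/10}/\jp{y},\qquad\rho:=R^{1/5}.
\]
We say that $f$ is \emph{controlled by $M$} if $f=c+K_1p$, where $K_1$ is admissible with scale in $[R,R^2]$, $|p|\le MQw$, and $|c|+L|\int p|\le M$. By Lemma~\ref{weight}, such an $f$ is $O(M)$ on $|y|>\rho$. The constant $1$ is controlled by $1$. We assume that, as $R\to\infty$,
\begin{equation}\label{tail}
\int_{|y|>\rho}\ee^{-\ii\lambda y}q\,f_1\bar f_2\,\dd y=o\Big(\frac{M_1M_2}L\Big)\quad\text{uniformly for $f_j$ controlled by $M_j$ and $0\le\lambda\le\tfrac14$}.
\end{equation}
Under \eqref{H} this is immediate, since $T(\rho)=o(1/L)$.

\begin{lemma}\label{compare}
Let $K$ be admissible of scale $R$, and let $H:=G_{-1/R'}$ with $R\le R'\le R^2$. Let $(c,g)$ and $(c',g')$ be solution pairs for $K$ and $H$, with primes marking the quantities attached to $H$. Then
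\[
\bar c'A-c\bar A'=\frac{L-L'}{2\pi}A\bar A'+o\Big(\frac{NN'}L\Big),\qquad R\to\infty .
\]
\end{lemma}
\begin{proof}
Put $p:=qg$ and $p':=qg'$. Evaluate $\int qg\bar g'$ once with the equation for $g$ and once with the equation for $g'$. Since $H$ is Hermitian,
\begin{equation}\label{green}
\bar c'A-c\bar A'=\jp{(K-H)p,p'}.
\end{equation}
Proposition~\ref{apriori} with $\delta=1/20$ gives $|g|\lesssim Nw$ and $|g'|\lesssim N'w$. So $g$ and $g'$ are controlled by $CN$ and $CN'$. Let $p_0,p_0'$ be the restrictions of $p,p'$ to $|y|\le\rho$. By \eqref{tail},
\[
\int p_0=A+o(N/L),\qquad\int p_0'=A'+o(N'/L).
\]
The right side of \eqref{green} equals
\[
\jp{(K-H)p_0,p_0'}+\int_{|y|>\rho}q\,(Kp-Hp)\,\bar g'+\int_{|y|>\rho}q\,g\,\overline{(K^*p_0'-Hp_0')} .
\]
The functions $Kp,Hp$ are controlled by $CN$, and $K^*p_0',Hp_0'$ by $CN'$. Hence both integrals are $o(NN'/L)$. By \eqref{K2} with $\theta=\frac12$, the first term is
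\[
\frac{\tau-\tau'}{2\pi}\int p_0\ \overline{\int p_0'}+O(R^{-1/5}NN').
\]
It remains to use $\tau-\tau'=L-L'+O(1)$, $|A|\le N/L$, and $|A'|\le N'/L$.
\end{proof}

\subsection{The dichotomy}
\begin{proposition}\label{dich}
Assume $\epsilon\le\epsilon_0/20$ and \eqref{tail}. There is $\Theta\in\{0,1\}$ such that, for every admissible $K$ of sufficiently large scale, $I-Kq$ is invertible on $\HH$ and $g:=(I-Kq)^{-1}1$ satisfies
\begin{equation}\label{A}
\int qg=-\frac{2\pi\Theta+o(1)}{L},\qquad|g|\lesssim w\qquad(R\to\infty).
\end{equation}
Moreover $\beta(\lambda)\ln\lambda\to2\pi\ii\Theta$ and $\alpha(\lambda)\ln\lambda\to2\pi\Theta$ as $\lambda\downarrow0$.
\end{proposition}
\begin{proof}
To a solution pair attach
\[
v_2:=-\frac{LA}{2\pi},\qquad v_1:=c-v_2,\qquad\chi:=\frac{|v_2|^2}{|v_1|^2+|v_2|^2}\in[0,1].
\]
The denominator is comparable to $N^2$, which is nonzero by Proposition~\ref{apriori}. Put $\nu:=L'/L\in[1,2]$. After multiplication by $-L'/(2\pi)$, Lemma~\ref{compare} becomes
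\[
\nu v_2\bar v_1'-v_1\bar v_2'=o(NN').
\]
So the vectors $(|v_1'|,|v_2'|)$ and $(|v_1|,\nu|v_2|)$ are asymptotically parallel. This means that
\begin{equation}\label{rec}
\chi'=\Psi_\nu(\chi)+o(1),\qquad\Psi_\nu(\chi):=\frac{\nu^2\chi}{1-\chi+\nu^2\chi}.
\end{equation}

Let $H_j:=G_{-1/R_j}$ with $\ln R_j=2^j$. Choose a solution pair for each $H_j$, with value $\chi_j$. Then $\chi_{j+1}=\Psi_2(\chi_j)+o(1)$. For small $\eta>0$, the function $\Psi_2(\chi)-\chi$ has a positive lower bound on $[\eta,1-\eta]$, and $\Psi_2$ is increasing. Hence, if $\chi_j\ge\eta$ for one sufficiently large $j$, the sequence climbs above $1-\eta$ and stays there. It follows that $\chi_j$ converges to some $\Theta\in\{0,1\}$.

Now take any admissible $K$, and compare it with an $H_j$ for which $L\le2^j\le2L$. The maps $\Psi_\nu^{-1}$ are uniformly Lipschitz and fix $0$ and $1$. By \eqref{rec}, $\chi\to\Theta$ uniformly over all solution pairs. For large $R$ this forces $c=v_1+v_2\ne0$, so $I-Kq$ is injective and therefore invertible. For $c=1$ we get $v_2\to\Theta$ and $N=O(1)$, which proves \eqref{A}.

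Finally take $K=G_{\lambda\pm\ii0}$, so that $R=1/\lambda$. The part $|y|\le\rho$ of $\int(\ee^{-\ii\lambda y}-1)qg$ is $O(R^{-1/2})$, and the rest is $o(1/L)$ by \eqref{tail}. This gives the limits for $\beta$ and $\alpha$.
\end{proof}

\subsection{Combining the results and completing the proof}
Assume \eqref{H}. By Proposition~\ref{dich}, $u_0$ is generic if $\Theta=1$ and nongeneric if $\Theta=0$. For large $R$, Proposition~\ref{formula} applies and gives
\begin{equation}\label{final}
\Pi u(t,x)=-\frac{F(\xi)A+\mathcal E}{4\pi t^{1/2}},\qquad
\mathcal E:=\int\Big[F\Big(\xi-\frac y{2t^{1/2}}\Big)-F(\xi)\Big]q(y)g(y)\,\dd y .
\end{equation}
Since $F$ is bounded and $|F'(\xi)|\lesssim\jp{\xi}$, the bracket is $O(\min(1,|y|/R))$. By \eqref{A}, $|\mathcal E|\lesssim R^{-1/2}+T(\rho)=o(1/L)$. Therefore
\begin{equation}\label{done}
2Lt^{1/2}\,\Pi u(t,x)=\Theta F(\xi)+o(1).
\end{equation}
As $u=2\re\Pi u$ and $2L=\ln(t/(1+\xi^2))$, this proves Theorem~\ref{main}.\qed

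\section{Proof of Theorem~\ref{sharp}}\label{s:sharp}
\subsection{The initial datum}
Fix $0<\epsilon\le\epsilon_0/20$ and $0\le\psi\in C_c^\infty((1,2))$ with $\int\psi=1$. Choose $t_1\ge10$ and $t_{n+1}\ge t_n^{n+1}$, growing so fast that $\sum\omega(2t_n)/\ln t_n<\infty$. Put $I_n:=[t_n,2t_n]$ and
\[
q_0(y):=\frac{-2}{1+y^2},\qquad q_n(y):=\frac{\epsilon\,\psi(y/t_n)}{t_n\ln t_n}\cos\Big(\frac{y^2}{4t_n}+\frac{3\pi}4\Big),\qquad q^{(m)}:=q_0+\sum_{n\ge m}q_n .
\]
We will take $u_0=q^{(m)}$ with $m$ large. It has the regularity and decay stated in the theorem.

All $q^{(m)}$ are dominated by $Q:=|q_0|+\sum_n\epsilon\psi(y/t_n)/(t_n\ln t_n)$, for which $\limsup T(r)\ln r=\epsilon$. Since $Q\lesssim1/(\jp{y}\ln(2+|y|))$, the second estimate in \eqref{schur} improves to
\begin{equation}\label{schur2}
\sup_y\int_{|y'|>r}W(y,y')Q(y')\,\dd y'\longrightarrow0\qquad(r\to\infty).
\end{equation}
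Indeed, the region $|y-y'|\le|y'|/2$ now contributes $O(1/\ln|y|)$.

\subsection{Genericity}
We first check \eqref{tail}, uniformly in $m$. Let $f=c+K_1p$ be controlled by $M$. Let $y_1,y_2$ belong to an interval $I_n$ that meets $\{|y|>\rho\}$, and write $K_1p=K_1^\circ\int p+\widetilde K_1p$.
\begin{itemize}
\item By \eqref{T0}, the first term changes by $O(M/L)$ between $y_1$ and $y_2$.
\item By \eqref{T2}, the region $|y'|\le R^{3/20}$ contributes $O(MR^{-1/20})$ to $\widetilde K_1p(y_j)$.
\item By \eqref{K1}, $|\widetilde K_1(y_1,y')-\widetilde K_1(y_2,y')|\lesssim W(y_1,y')+W(y_2,y')$. By \eqref{schur2}, the region $|y'|>R^{3/20}$ therefore contributes $o(M)$ to the difference.
\end{itemize}
So $f$ has oscillation $o(M)$ on each such $I_n$, uniformly in $n$. Replacing $f_1\bar f_2$ by a constant on each $I_n$ changes the integral in \eqref{tail} by $o(M_1M_2)T(\rho)=o(M_1M_2/L)$.

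The phase of $q_n$ has derivative in $[\frac12,1]$ on $I_n$. Integration by parts gives $\int_J\ee^{-\ii\lambda y}q_n=O(1/t_n)$ for every interval $J$ and $0\le\lambda\le\frac14$. Also $\int_{|y|>\rho}|q_0|=O(1/\rho)$. This proves \eqref{tail}.

Thus Proposition~\ref{dich} applies to each $q^{(m)}$, and the error in $\chi_{j+1}=\Psi_2(\chi_j)+o(1)$ is uniform in $m$. The datum $q_0$ is generic, by the formula quoted after Theorem~\ref{orders}. Fix $j$ so large that this error is less than $\frac1{10}$ from $j$ on, that $I-H_jq_0$ is invertible, and that $\chi_j>\frac12$ for $q_0$.

We have $q^{(m)}\to q_0$ in $L^1\cap L^2$. The continuity argument in the proof of Proposition~\ref{formula} then shows that $\chi_j>\frac12$ for $q^{(m)}$ when $m$ is large. Since $\Psi_2(\frac12)=\frac45$, this inequality persists for all later indices. Hence $\Theta=1$, and $u_0:=q^{(m)}$ is generic.

\subsection{Failure of the limit}
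Apply \eqref{final} at $(t,x)=(t_n,0)$, where $R=t_n^{1/2}$ and $A=-(4\pi+o(1))/\ln t_n$. For large $n$, the earlier bumps lie in $|y|\le\rho$, and the later ones have total mass $o(1/L)$. So only $q_n$ contributes to $\mathcal E$ at order $1/L$.

For $y\in I_n$ we have $|y|\ge R$, so $K^\circ(y)A=o(1)$ by \eqref{T0}. Also $\widetilde K(qg)(y)=o(1)$: use \eqref{T2} for $|y'|\le R^{1/2}$, and \eqref{K1} with \eqref{schur2} for the rest. Therefore $g=1+o(1)$ on $I_n$. By \eqref{Fas} and integration by parts,
\[
\mathcal E=2\sqrt\pi\int\ee^{-\ii(y^2/(4t_n)+3\pi/4)}q_n(y)\,\dd y+o(1/L)=\frac{\sqrt\pi\,\epsilon+o(1)}{\ln t_n}.
\]
We conclude that $t_n^{1/2}\ln(t_n)u(t_n,0)\to U(0)-\epsilon/(2\sqrt\pi)\neq U(0)$.\qed

\section{Proof of Theorem~\ref{global}}\label{s:global}
By Proposition~\ref{dich} and Lemma~\ref{vanish}, the negative eigenvalues are simple and do not accumulate at $0$. Hence they are finite in number. Since $|\varphi_j|\lesssim\jp{y}^{-1}$, we have $\jp{y}q\varphi_j\in L^1\cap L^2$. So $\varphi_j$ is in the domain of $X^*$, and Lemma~\ref{vanish}(a) gives
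\begin{equation}\label{wu}
\Big|\int q\varphi_j\Big|^2=2\pi|\lambda_j|,\qquad\im\zeta_j=\frac{|\widehat\varphi_j(0^+)|^2}{4\pi}=\frac1{2|\lambda_j|}.
\end{equation}

It suffices to prove \eqref{uniform} along sequences for which $t\to+\infty$ and $\lambda:=-x/(2t)\to\lambda_*\in[-\infty,+\infty]$. The $j$th soliton term is $O(t^{-2})$ unless $\lambda_*=\lambda_j$. If $\lambda_*=0$, the claim follows from \eqref{done} and the asymptotics of $\alpha$ in Proposition~\ref{dich}.

Assume then that $\lambda_*\neq0$. Now $R$ is bounded, the required error is $o(t^{-1/2})$, and $|K_{t,x}|\lesssim W$ by \eqref{K1}. We will use that
\begin{equation}\label{dom}
|E_n|\lesssim W\ \text{ and }\ E_n\to0\ \text{a.e.}\quad\Longrightarrow\quad\|E_nq\|_{\HH\to\HH}\to0 .
\end{equation}
Indeed, the part of $E_n$ with $\min(|y|,|y'|)\le r$ tends to zero in Hilbert-Schmidt norm, by dominated convergence. The remaining part has small norm for large $r$, by Schur's test and \eqref{schur} with $\epsilon=0$.

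\subsection{Away from the solitons}
For each $\mu_0>0$, the operators $(I-G_{\mu-\ii0}q)^{-1}$ are uniformly bounded for $\mu\ge\mu_0$. On compact intervals this follows from continuity and Lemma~\ref{vanish}(b). As $\mu\to\infty$, \eqref{Gk} and \eqref{dom} show that $G_{\mu-\ii0}q$ differs by $o(1)$ from $\ee^{\ii\mu y}V\ee^{-\ii\mu y}$, where $Vf(y):=-\ii\int_y^\infty qf$. The operator $I-V$ is invertible, since $V$ is a Volterra operator. In particular, $\alpha$ is bounded on $[\mu_0,\infty)$.

Suppose that $0<\lambda_*\le+\infty$, and put $\mu:=1/R=\lambda+o(1)$. For fixed $y\ne y'$, the arguments of $k$ in \eqref{K} satisfy $a\to-\infty$, $b\to0$ and $b^2-2ab=\lambda(y-y')+o(1)$. By dominated convergence in the second integral of \eqref{K}, $k(-a,-b)=2\pi\Gamma(\lambda(y-y'))+o(1)$. Comparing \eqref{k2} with \eqref{Gk}, we find that $K_{t,x}-G_{\mu-\ii0}\to0$ pointwise.

By \eqref{dom}, Proposition~\ref{formula} applies and $\|g-m(\cdot,\mu-\ii0)\|_\HH\to0$. By \eqref{Fas}, $F(\xi-y/(2t^{1/2}))-F(\xi)\ee^{-\ii\mu y}\to0$ pointwise and boundedly. Thus
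\[
\Pi u(t,x)=-\frac{F(\xi)\alpha(\mu)+o(1)}{4\pi t^{1/2}},
\]
as required.

If $-\infty\le\lambda_*<0$, then $K_{t,x}\to G_{\lambda_*}$ pointwise by \eqref{K}, with $G_{-\infty}:=0$. Moreover $F(\xi)\alpha(1/R)\to0$, and the function
\[
S(y):=-\frac1{4\pi t^{1/2}}F\Big(\frac{x-y}{2t^{1/2}}\Big)
\]
satisfies $\|S\|_\HH=o(t^{-1/2})$. If $\lambda_*$ is not an eigenvalue, then $g$ is bounded in $\HH$ by \eqref{dom}. Hence $\Pi u=\int Sqg=o(t^{-1/2})$.

\subsection{Near a soliton}
It remains to treat $\lambda_*=\lambda_j=:-\nu$. Put
\[
z:=x-2\nu t,\qquad Z:=\jp{z}/t\to0,\qquad p:=q\varphi_j,\qquad E:=K_{t,x}-G_{-\nu},\qquad J:=[-\nu t,\nu t].
\]
We must show that $\Pi u=\ii/(z+\zeta_j)+o(t^{-1/2})$.

In the second integral of \eqref{K}, the numerator is $\ee^{\ii\nu\sigma}\ee^{\ii\phi}$ with $\phi:=\sigma^2/(4t)+(z-y')\sigma/(2t)$. For $y'\in J$ and $0\le s\le1$, we have $|\ee^{\ii\nu\sigma+\ii s\phi}|\le\ee^{-c|\sigma|}$ on the contour. Also $|\sigma|/|\sigma+y-y'|\lesssim\jp{\sigma}/\jp{y-y'}$, where $\jp{\sigma}:=\jp{|\sigma|}$. Taylor expansion of $\ee^{\ii\phi}$ and the inequality $\jp{y'}\lesssim\jp{y}\jp{y-y'}$ give
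\begin{equation}\label{E}
|E|+|E_1|\lesssim Z\min(\jp{y},\jp{y'}),\qquad|E-E_1|\lesssim Z^2\jp{y}\jp{y'}\qquad(y'\in J),
\end{equation}
where
\[
E_1(y,y'):=\frac1{2t}\Big[(z-y')\partial_\nu-\frac\ii2\partial_\nu^2\Big]G_{-\nu}(y-y').
\]
The bound on $E_1$ holds for all $y'$.

For $y'\notin J$ we have $|E|\lesssim W$. If in addition $|y|\le\nu t/2$, then $|b|\gtrsim t^{1/2}$ and $a-b\gtrsim t^{1/2}$, so $|E|\lesssim t^{-1/2}$ by \eqref{k1}--\eqref{k2}. Recall that $\jp{y}p\in L^1$, and that $|p|\lesssim|q|/t$ for $|y|>\nu t/2$. Together with \eqref{schur} and \eqref{E}, these bounds yield
\begin{equation}\label{Ep}
\|Ep\|_\infty\lesssim Z,\qquad|E^*p|\lesssim Z+t^{-1/2}\mathbf 1_{\R\setminus J},\qquad\jp{Ep,p}=\jp{E_1p,p}+O(Z^2)+o(t^{-3/2}).
\end{equation}
On the Fourier side, $\widehat\varphi_j=\widehat p/(\eta+\nu)$ implies $2tE_1p=G_{-\nu}*(X^*-z)\varphi_j$. Hence
\begin{equation}\label{E1}
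\jp{E_1p,p}=-\frac{z+\zeta_j}{2t}.
\end{equation}

The operator $I-G_{-\nu}q$ has index zero and kernel $\C\varphi_j$. Its range is $\HH_0:=\{h\in\HH:\jp{h,p}=0\}$. Since $\jp{\varphi_j,p}=\jp{(D+\nu)\varphi_j,\varphi_j}>0$, we have $\HH=\C\varphi_j\oplus\HH_0$, and the operator is invertible on $\HH_0$. By \eqref{dom}, $\|Eq\|\to0$.

Write $g=c\varphi_j+h$ with $h\in\HH_0$. The $\HH_0$ component of the equation $(I-K_{t,x}q)g=1$ has the unique solution $h=h_1+ch_2$, where $\|h_1\|_\HH\lesssim1$ and $\|h_2\|_\HH\lesssim Z$. Pairing the equation with $p$ gives the remaining condition
\[
-c\big(\jp{Ep,p}+\jp{qh_2,E^*p}\big)=\int\bar p+\jp{qh_1,E^*p}.
\]
Now use \eqref{Ep}, \eqref{E1}, and $|z+\zeta_j|\asymp\jp{z}$. The coefficient of $c$ is nonzero, so $I-K_{t,x}q$ is invertible, and
\[
c=\frac{2t}{z+\zeta_j}\Big(\int\bar p+O(Z)+o(t^{-1/2})\Big),\qquad\|h\|_\HH\lesssim1 .
\]
By \eqref{Fas}, $S(y)=\frac{\ii}{4\pi\nu t}(1+O(Z\jp{y}))$ on $J$, while $S=O(t^{-1/2})$ everywhere. Thus
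\[
\int Sp=\frac{\ii}{4\pi\nu t}\Big(\int p+O(Z)+o(t^{-1/2})\Big).
\]
Finally, \eqref{wu} and $Z/\jp{z}=1/t$ give
\[
\Pi u(t,x)=c\int Sp+\int Sqh=\frac{\ii}{z+\zeta_j}+o(t^{-1/2}).
\]
Taking twice the real part completes the proof.\qed

\section{Proof of Theorem~\ref{orders}}\label{s:orders}
Here \eqref{H} holds, and Propositions~\ref{apriori} and \ref{dich} give $\|g\|_\infty\lesssim R^\delta$ for every $\delta>0$. Use \eqref{green} with $c=c'=1$ and $R\le R'\le2R$. The choice $K=H$ shows that $A'$ is real.

The kernel $2\pi(K-H)-(\tau-\tau')$ is estimated by \eqref{K2} when $|y|,|y'|\le R$. Elsewhere it is $O(W)$, by \eqref{K1}. We have $\jp{y}^sq\in L^1$ and $T(R)\lesssim R^{-s}$. Using \eqref{schur}, we obtain for any $s_1\in(s',s)$
\begin{equation}\label{power}
2\pi(A-A')-(\tau-\tau')AA'=O(R^{-s_1}).
\end{equation}

Suppose that $\Theta=1$, so that $|A|\asymp|A'|\asymp1/L$. Then $Y:=\tau+2\pi/A$ satisfies $Y-Y'=O(L^2R^{-s_1})$. For the kernels $G_{-2^{-n}}$ the values of $Y$ are real, and by this estimate they converge to a limit, which we call $\ln\ell$. Summing over dyadic scales gives $Y=\ln\ell+O(R^{-s'})$ for every admissible $K$. Hence
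\[
A=-\frac{2\pi}{\tau-\ln\ell}+O(R^{-s'}).
\]

Suppose that $\Theta=0$, so that $\tau A\to0$. Then $Y:=A/(2\pi+\tau A)$ tends to zero, and \eqref{power} gives $Y-Y'=O(R^{-s_1})$. Summing over dyadic scales gives $A=O(R^{-s'})$.

In both cases $\int\min(1,|y|/R)|qg|\,\dd y\lesssim R^{-s'}$. Thus $\mathcal E=O(R^{-s'})$ in \eqref{final}, and $\beta(\lambda)=\ii A+O(\lambda^{s'})$ for $K=G_{\lambda+\ii0}$. Substituting $\tau=\frac12\ln t+\Phi(\xi)$ and $\tau=-\ln\lambda+\ii\pi$, respectively, proves the theorem.\qed

\appendix
\section{Proof of Lemma~\ref{k}}
On the ray $\sigma=\ee^{\ii\pi/4}s$ we have $|\sigma+b|\gtrsim s+|b|$. For $a\ge0$ the numerator has modulus $\ee^{-s^2-\sqrt2as}\lesssim\ee^{-\jp{a}s}$. This proves \eqref{k1}.

For $a<0$, replace the ray by the ray from $0$ to $-\infty\ee^{\ii\pi/4}$, followed by the line $-a+\ee^{\ii\pi/4}\R$. The new ray contributes $k(-a,-b)$. The pole $\sigma=-b$ is crossed exactly when $a<b<0$, and it gives the second term of \eqref{k2}. The line contributes
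\[
\ee^{-\ii a^2}\int_{\ee^{\ii\pi/4}\R}\frac{\ee^{\ii w^2}\,\dd w}{w+b-a}.
\]
This is the Cauchy transform of a Gaussian, so it is $O(\jp{a-b}^{-1})$. The case $a=b$ follows by continuity.

For complex $a$ with $\im a\ge0$ bounded, argue in the same way according to the sign of $\re a$, using the line through $-\re a$. The residue then has modulus $\ee^{2b\im a}\le1$. The Gaussian acquires the factor $\ee^{-2(w+|\re a|)\im a}$, which does not affect the bound. This proves the last assertion of the lemma.

The identities \eqref{k3} follow from \eqref{F}, by differentiating under the integral sign and integrating by parts.

Finally, with $0\le\arg b\le\pi$, integration by parts gives
\[
k(a,b)+\log b=-\ray\log(\sigma+b)\,\partial_\sigma\ee^{\ii(\sigma^2+2a\sigma)}\,\dd\sigma .
\]
As $b\to0$ from either side, the right side converges to one limit $k_0(a)$, locally uniformly in $a$. The first identity in \eqref{k3} shows that $k_0'=-\ii F$. Rescaling $\sigma$ by $2a$ shows that
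\[
\lim_{a\to+\infty}\big(k_0(a)+\ln(2a)\big)=\int_0^\infty\log(\ii s)\ee^{-s}\,\dd s=\frac{\ii\pi}2-\gamma .
\]
Hence $k_0(a)-\log b=\Phi(a)-\gamma-\log(-2\ii b)$. For $\jp{a}|b|\lesssim1$, \eqref{k1}--\eqref{k3} give
\[
|\partial_b(k+\log b)|\lesssim\jp{a}\Big(1+\ln_+\frac1{\jp{a}|b|}\Big).
\]
Integration from $0$ to $b$ proves \eqref{k4}.\qed

\end{document}
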